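\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cc}{\bm{c}}
\newcommand{\bc}{\bar{\bm{c}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of weak-strong uniqueness]{A short proof of weak-strong
uniqueness for Maxwell--Stefan systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the weak-strong uniqueness theorem of Huo, J\"ungel,
and Tzavaras for the Maxwell--Stefan equations, including their relative entropy
estimate. Subtracting the smallest friction coefficient from all the others turns
the singular force-flux relations into coercive ones, so that no spectral theory,
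projection, or matrix inverse is needed. The relative entropy balance comes from
one application of the chain rule. The strong solution is only required to have
bounded velocities, and the stability constant is explicit. The corresponding
theorem for generalized Maxwell--Stefan systems also receives a short proof.
\end{abstract}

\keywords{Maxwell--Stefan equations, cross diffusion, relative entropy,
weak-strong uniqueness.}
\subjclass[2020]{35A02, 35K51, 35K55, 35Q35.}

\maketitle

\section{Introduction}

In a gaseous mixture, each species is driven by its own concentration gradient
and slowed down by friction with the other species. The Maxwell--Stefan equations
express this balance. They possess local strong solutions \cite{Bot11,HMPW17} and
global weak solutions \cite{JuSt13}, and Huo, J\"ungel, and Tzavaras \cite{HJT22}
proved that the two agree as long as the strong solution exists. Their theorem is
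a stability estimate in relative entropy, and the main obstacle in its proof is
that the friction matrix is singular. We give a proof in which this obstacle does
not arise.

\subsection{Setting}

The concentrations $\cc=(c_1,\ldots,c_n)$ take values in the simplex
$S=\{\cc\in[0,1]^n:\sum_i c_i=1\}$. Together with the velocities $u_i\in\R^d$,
they solve
\begin{gather}
  \pa_t c_i+\diver(c_iu_i)=0,\qquad \sum_{j=1}^n c_ju_j=0, \label{1.mass}\\
  \na c_i=-\sum_{j\neq i}\frac{c_ic_j}{D_{ij}}(u_i-u_j),\qquad i=1,\ldots,n,
  \label{1.force}
\end{gather}
in $\Omega\times(0,T)$, with initial datum $\cc^0$ and no-flux boundary
conditions. Two solutions are compared by means of the relative entropy
\begin{equation}\label{1.H}
  H(\cc|\bc)=\sum_{i=1}^n\int_\Omega f(c_i|\bar c_i)dx,\qquad
  f(y|z)=y\log\frac{y}{z}-y+z,
\end{equation}
where $f(0|z)=z$ for $z\ge0$ and $f(y|0)=\infty$ for $y>0$.

The relative entropy method goes back to Dafermos \cite{Daf79}. In \cite{HJT22},
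the balance for $H(\cc|\bc)$ is assembled from an entropy inequality for $\cc$,
an assumed entropy identity for $\bc$, and the weak formulation. The dissipation
is bounded from below on the subspace orthogonal to $(\sqrt{c_i})_i$ by the
Perron--Frobenius theorem, and the remaining component is estimated separately.
Heitzinger and J\"ungel \cite{HeJu25} treat a class of volume-filling systems,
again by decomposing along this subspace and its complement. Georgiadis, Kim, and
Tzavaras \cite{GKT23} compare two weak solutions with bounded fluxes, using
renormalized solutions, doubling of variables, and the spectral gap from
\cite{HJT22}. Geltner, Heitzinger, and J\"ungel \cite{GHJ26} use a glued entropy
to obtain uniqueness for nonnegative $\bc$ under an integrability condition on
$\na\bc$. The last two results admit solutions that are not covered here. It is
also known that weak solutions satisfy the entropy identity automatically
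\cite{BGT25}. Our aim is to simplify the proof, not to enlarge the known
uniqueness class, and we use none of these results.

\subsection{Definitions and assumptions}\label{sec.def}

Our standing hypotheses are those of \cite{HJT22}:
\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$ is a bounded domain, $d\ge1$, and $0<T<\infty$.
\item[(A2)] $D_{ij}=D_{ji}>0$ for $i\neq j$.
\item[(A3)] The initial data are measurable and take values in $S$.
\end{itemize}
The continuity equation $\pa_t\rho+\diver j=0$ with no-flux boundary conditions
is always understood as
\begin{equation}\label{1.weak}
  \int_\Omega(\rho(t)-\rho(0))\phi\,dx=\int_0^t\int_\Omega j\cdot\na\phi\,dxds
  \quad\mbox{for all }\phi\in H^1(\Omega),\ 0\le t<T.
\end{equation}
A {\em weak solution} to \eqref{1.mass}--\eqref{1.force} is a function $\cc$ with
values in $S$, $\cc(0)=\cc^0$, and $\sqrt{c_i}\in L^2(0,T;H^1(\Omega))$, together
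with measurable velocities $u_i$, such that $\sum_jc_ju_j=0$ and \eqref{1.force}
hold a.e.\ and \eqref{1.weak} holds with $(\rho,j)=(c_i,c_iu_i)$. The fluxes
$c_iu_i$ are then square integrable; see \eqref{2.apriori} below.

The weak solutions of \cite{HJT22} are of this type. They are defined with test
functions that satisfy a Neumann condition, and the formulation is extended to
$H^1$ by density in the proof of \cite[Lemma 8]{HJT22}. The boundary regularity
needed for this step is tacit there ($C^2$ suffices), and we need no other. As in
the proofs of that paper, we read its ``local'' integrability conditions as
conditions on $\Omega\times(0,T)$ for every finite $T$.

\subsection{Main results and key ideas of the proofs}

We set
$$
  \mu=\min_{i\neq j}\frac{1}{D_{ij}},\qquad
  b_{ij}=\frac{1}{D_{ij}}-\mu\ge0\quad(i\neq j),\qquad b_{ii}=0,\qquad
  \beta=\max_{i,j}b_{ij}.
$$

\begin{theorem}[Weak-strong uniqueness]\label{thm.ws}
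Assume (A1)--(A3). Let $\cc$ and $\bc$ be weak solutions to
\eqref{1.mass}--\eqref{1.force}, and suppose that
$U(t):=\max_i\|\bar u_i(t)\|_{L^\infty(\Omega)}$ belongs to $L^2(0,T)$. Then, for
$0\le t<T$,
\begin{equation}\label{1.rei}
  H(\cc(t)|\bc(t))+\frac{\mu}{2}\sum_{i=1}^n\int_0^t\int_\Omega
  c_i|u_i-\bar u_i|^2dxds
  \le\exp\bigg(\frac{8\beta^2}{\mu}\int_0^tU^2ds\bigg)H(\cc^0|\bc^0).
\end{equation}
In particular, $\cc^0=\bc^0$ implies that $\cc=\bc$.
\end{theorem}

This contains \cite[Theorem 1]{HJT22}, where $U$ is bounded and where, in
addition, $0<\bar c_i<1$, $\log\bar c_i\in H^1$ in space and time, the entropy
inequality for $\cc$, and the entropy identity for $\bc$ are assumed. The
estimate stated there follows on multiplying the constant by $\max\{1,2/\mu\}$.
The constant in \cite{HJT22} also depends on the bound for the velocities
$\bar u_i$; see Section 3.3 of that paper, although its statement does not list
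this dependence.

\begin{corollary}\label{coro}
In the situation of Theorem \ref{thm.ws}, there is a constant $C$, depending only
on $\mu$, $\beta$, and $\|U\|_{L^2(0,T)}$, such that
$$
  \sum_{i=1}^n\int_0^T\int_\Omega|\na(\sqrt{c_i}-\sqrt{\bar c_i})|^2dxdt
  \le CH(\cc^0|\bc^0).
$$
\end{corollary}

The hypotheses $\bar c_i\ge m>0$ and $\na\sqrt{\bar c_i}\in L^\infty$ of
\cite[Corollary 2]{HJT22} make $U$ bounded, by \eqref{2.apriori}, so that result
is included as well.

The main idea is to use the constraints {\em before} the two solutions are
subtracted. Since $\sum_jc_j=1$ and $\sum_jc_ju_j=0$, we have
$\sum_jc_j(u_i-u_j)=u_i$. Hence \eqref{1.force} is equivalent to
\begin{equation}\label{1.split}
  \na c_i=c_ig_i,\qquad g_i:=-\mu u_i-\sum_{j=1}^nb_{ij}c_j(u_i-u_j).
\end{equation}
The first term of $g_i$ is a linear drag, and the second one is a friction with
nonnegative coefficients. This operator is coercive on {\em all} velocities. It
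therefore does not matter that the difference $w_i=u_i-\bar u_i$ violates the
constraint $\sum_ic_iw_i=0$, which is the reason for the projections in
\cite{HJT22}. The splitting itself is not new: Canc\`es, Ehrlacher, and Monasse
\cite{CEM20} use it to design a finite-volume scheme, and a related shift occurs
in the Perron--Frobenius argument of \cite[Lemma 4]{HJT22}.

The other ingredient is the identity
$$
  \frac{d}{dt}H(\cc|\bc)=\sum_{i=1}^n\int_\Omega
  c_i(u_i-\bar u_i)\cdot(g_i-\bar g_i)dx,
$$
which is derived formally, and proved as an inequality, in \cite{HJT22}. We obtain
it by applying the chain rule to $f(c_i+\eps|\bar c_i+\eps)$. The shift by $\eps$
is borrowed from \cite{GKT23}, where it is applied to the symmetrized relative
entropy and kept fixed. Here it simply disappears by dominated convergence.

The paper \cite{HJT22} also treats generalized systems, in which \eqref{1.force}
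is replaced by
\begin{equation}\label{1.gen}
  c_i\na h_i'(c_i)-c_i\sum_{j=1}^nc_j\na h_j'(c_j)
  =-\sum_{j=1}^n\sqrt{c_ic_j}B_{ij}(\cc)u_j .
\end{equation}
In this context, the entropy and the relative entropy are
$$
  H(\cc)=\sum_{i=1}^n\int_\Omega h_i(c_i)dx,\qquad
  H(\cc|\bc)=H(\cc)-\sum_{i=1}^n\int_\Omega
  \big(h_i(\bar c_i)+h_i'(\bar c_i)(c_i-\bar c_i)\big)dx.
$$
Writing $c_*=\min_ic_i$, we assume:
\begin{itemize}
\item[(G1)] There is $\mu>0$ such that $\xi^TB(\cc)\xi\ge\mu|\xi|^2$ whenever
$\cc\in S$, $\xi\in\R^n$, and $\sum_i\sqrt{c_i}\xi_i=0$.
\item[(G2)] $B$ is Lipschitz continuous on $\{\cc\in S:c_*\ge\delta\}$ for each
$\delta>0$.
\item[(G3)] $h_i\in C^0([0,1])\cap C^3((0,1])$ and $h_i''>0$ on $(0,1]$.
\end{itemize}
These conditions follow from (B1), (B2), (B4), and (H) in \cite{HJT22}. Weak
solutions and the entropy inequality are defined in Section \ref{sec.gendef}.

\begin{theorem}[Generalized systems]\label{thm.gws}
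Assume (A1), (A3), and (G1)--(G3). Let $\cc$ and $\bc$ be weak solutions to
\eqref{1.mass}, \eqref{1.gen}. Suppose that $\cc$ satisfies the entropy
inequality \eqref{4.ei}, that $\bar c_i\ge m>0$, and that $\pa_t\bar c_i$ and
$\na\bar c_i$ are bounded. Then there is a constant $C$, depending only on $B$,
$(h_i)$, $m$, and these bounds, such that for $0\le t<T$,
$$
  H(\cc(t)|\bc(t))+\frac{\mu}{2}\sum_{i=1}^n\int_0^t\int_\Omega
  |c_iu_i-\bar c_i\bar u_i|^2dxds\le e^{Ct}H(\cc^0|\bc^0).
$$
In particular, $\cc^0=\bc^0$ implies that $\cc=\bc$.
\end{theorem}

This contains \cite[Theorem 3]{HJT22}, whose strong solutions are $C^1$ up to the
boundary. As in that paper, a cutoff separates the states near $\bc$ from those
near vacuum (see \cite{Fis17} for an earlier use of cutoffs in relative entropy
estimates). We place the cutoff inside a test function for the equation of $\bc$,
which reduces the proof to a pointwise inequality for the fluxes.

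Section \ref{sec.fric} contains the algebraic estimate behind Theorem
\ref{thm.ws}. The theorem and its corollary are proved in Section \ref{sec.ws},
and Theorem \ref{thm.gws} is proved independently in Section \ref{sec.gen}. The
standard chain rule is recalled, with its proof, in Appendix \ref{app}.

\subsection*{Notation}

Sums run from $1$ to $n$. A bar marks the quantities belonging to $\bc$; for
instance, $\bar g_i$ is given by \eqref{1.split} with $\bar c_j$, $\bar u_j$ in
place of $c_j$, $u_j$. The constant $C$ may take a different value at each
occurrence.

\section{Properties of the friction forces}\label{sec.fric}

All statements of this section are pointwise in $(x,t)$. Since $(b_{ij})$ is
symmetric and nonnegative, any $w_1,\ldots,w_n\in\R^d$ satisfy
\begin{equation}\label{2.pos}
  \sum_{i,j}b_{ij}c_ic_j\,w_i\cdot(w_i-w_j)
  =\frac12\sum_{i,j}b_{ij}c_ic_j|w_i-w_j|^2\ge0.
\end{equation}
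The choice $w_i=u_i$ gives $\mu\sum_ic_i|u_i|^2\le-\sum_ic_iu_i\cdot g_i$. For a
weak solution, we have $\sqrt{c_i}g_i=2\na\sqrt{c_i}$ a.e.\ (both sides vanish
a.e.\ on $\{c_i=0\}$), so by the Cauchy--Schwarz inequality,
\begin{equation}\label{2.apriori}
  \mu^2\sum_ic_i|u_i|^2\le\sum_ic_i|g_i|^2=4\sum_i|\na\sqrt{c_i}|^2 .
\end{equation}
Next, Taylor's formula gives $(y-z)^2\le2(y+z)f(y|z)$. Together with the
Cauchy--Schwarz inequality, this yields Pinsker's inequality with a nonoptimal
constant:
\begin{equation}\label{2.pinsker}
  \Big(\sum_j|c_j-\bar c_j|\Big)^2\le4\sum_jf(c_j|\bar c_j)
  \quad\mbox{for }\cc,\bc\in S.
\end{equation}

\begin{lemma}\label{lem.fric}
Let $\cc,\bc\in S$ and $u_i,\bar u_i\in\R^d$ with $|\bar u_i|\le U$, and set
$w_i=u_i-\bar u_i$. Then
$$
  \sum_ic_iw_i\cdot(g_i-\bar g_i)\le-\frac{\mu}{2}\sum_ic_i|w_i|^2
  +\frac{8\beta^2}{\mu}U^2\sum_if(c_i|\bar c_i).
$$
\end{lemma}

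\begin{proof}
Subtracting the formulas for $g_i$ and $\bar g_i$, we find that
\begin{equation}\label{2.diff}
  g_i-\bar g_i=-\mu w_i-\sum_jb_{ij}c_j(w_i-w_j)-r_i,\qquad
  r_i:=\sum_jb_{ij}(c_j-\bar c_j)(\bar u_i-\bar u_j).
\end{equation}
Multiply by $c_iw_i$ and sum over $i$. By \eqref{2.pos} and Young's inequality,
$$
  \sum_ic_iw_i\cdot(g_i-\bar g_i)\le-\mu\sum_ic_i|w_i|^2-\sum_ic_iw_i\cdot r_i
  \le-\frac{\mu}{2}\sum_ic_i|w_i|^2+\frac{1}{2\mu}\max_i|r_i|^2 .
$$
Finally, $|r_i|\le2\beta U\sum_j|c_j-\bar c_j|$, so \eqref{2.pinsker} gives
$|r_i|^2\le16\beta^2U^2\sum_jf(c_j|\bar c_j)$.
\end{proof}

\section{Weak-strong uniqueness for Maxwell--Stefan systems}\label{sec.ws}

Let $\cc$ and $\bc$ be as in Theorem \ref{thm.ws}. We may assume that
$H(\cc^0|\bc^0)<\infty$.

\subsection{Relative entropy identity}

\begin{lemma}\label{lem.relent}
For $0\le t<T$,
$$
  H(\cc(t)|\bc(t))=H(\cc^0|\bc^0)+\sum_i\int_0^t\int_\Omega
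  c_i(u_i-\bar u_i)\cdot(g_i-\bar g_i)dxds .
$$
\end{lemma}

\begin{proof}
We treat each species separately and drop the index $i$. The functions
$\sqrt{c}\,u$ and $\sqrt{c}\,g$ lie in $L^2(\Omega\times(0,T))$ by
\eqref{2.apriori}, and so do $\bar u$ and $\bar g$, since $|\bar u|\le U$ and
$|\bar g|\le(\mu+2\beta)U$. For $0<\eps\le1$, set
$$
  q=\frac{c+\eps}{\bar c+\eps},\qquad\theta=\frac{c}{c+\eps},\qquad
  \bar\theta=\frac{\bar c}{\bar c+\eps},\qquad\mbox{so that}\quad
  \na\log q=\theta g-\bar\theta\bar g .
$$
The function $(c,\bar c)\mapsto f(c+\eps|\bar c+\eps)$ is smooth on $[0,1]^2$,
with partial derivatives $\log q$ and $1-q$. The chain rule (Lemma
\ref{lem.chain}) gives
\begin{align}
  \int_\Omega f(c+\eps|\bar c+\eps)dx\,\Big|_0^t
  &=\int_0^t\int_\Omega\big(cu\cdot\na\log q-\bar c\bar u\cdot\na q\big)dxds
  \nonumber\\
  &=\int_0^t\int_\Omega(c+\eps)(\theta u-\bar\theta\bar u)\cdot
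  (\theta g-\bar\theta\bar g)dxds. \label{3.eps}
\end{align}
Since $\theta\sqrt{c+\eps}\le\sqrt c$ and $\bar\theta\sqrt{c+\eps}\le2$, the last
integrand is dominated by the integrable function
$(\sqrt c|u|+2|\bar u|)(\sqrt c|g|+2|\bar g|)$.

Let $\eps\downarrow0$. Then $f(c+\eps|\bar c+\eps)$ increases to $f(c|\bar c)$,
because its derivative with respect to $\eps$ is $\log q+1-q\le0$. By monotone
convergence, the left-hand side of \eqref{3.eps} tends to
$\int_\Omega f(c|\bar c)dx\,|_0^t$. This limit is finite for every $t$, so the
set $\{c>0,\ \bar c=0\}$ is negligible. Outside this set, the last integrand in
\eqref{3.eps} tends to $c(u-\bar u)\cdot(g-\bar g)$, and dominated convergence
concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ws}}

Lemmas \ref{lem.relent} and \ref{lem.fric} show that
$$
  H(\cc(t)|\bc(t))+\frac{\mu}{2}\sum_i\int_0^t\int_\Omega c_i|u_i-\bar u_i|^2dxds
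  \le H(\cc^0|\bc^0)+\frac{8\beta^2}{\mu}\int_0^tU^2H(\cc|\bc)ds .
$$
The left-hand side is continuous in $t$ by Lemma \ref{lem.relent}, and Gronwall's
lemma gives \eqref{1.rei}. If $\cc^0=\bc^0$, then $H(\cc(t)|\bc(t))=0$, and
$\cc(t)=\bc(t)$ by \eqref{2.pinsker}. \qed

\subsection{Proof of Corollary \ref{coro}}

We have
$$
  2\na(\sqrt{c_i}-\sqrt{\bar c_i})
  =\sqrt{c_i}(g_i-\bar g_i)+(\sqrt{c_i}-\sqrt{\bar c_i})\bar g_i .
$$
By \eqref{2.diff},
$|g_i-\bar g_i|\le(\mu+\beta)|w_i|+\beta(\sum_jc_j|w_j|^2)^{1/2}+|r_i|$.
Moreover, $|\bar g_i|\le(\mu+2\beta)U$ and
$(\sqrt y-\sqrt z)^2\le(y-z)^2/(y+z)\le2f(y|z)$. With the bound for $r_i$ from
the proof of Lemma \ref{lem.fric}, we obtain
$$
  \sum_i|\na(\sqrt{c_i}-\sqrt{\bar c_i})|^2
  \le C\sum_ic_i|w_i|^2+CU^2\sum_if(c_i|\bar c_i).
$$
It remains to integrate and to apply \eqref{1.rei}. \qed

\section{Weak-strong uniqueness for generalized Maxwell--Stefan systems}
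\label{sec.gen}

We write $J=(c_iu_i)_i$ and $h'(\cc)=(h_i'(c_i))_i$. For $v,v'\in(\R^d)^n$, we
set $v\cdot v'=\sum_iv_i\cdot v_i'$, and $n\times n$ matrices act on the species
index.

\subsection{Weak solutions}\label{sec.gendef}

A {\em weak solution} to \eqref{1.mass}, \eqref{1.gen} is a function $\cc$ with
values in $S$, $\cc(0)=\cc^0$, and $c_i\in L^2(0,T;H^1(\Omega))$, together with
velocities $u_i$, such that $J\in L^2(\Omega\times(0,T))$, \eqref{1.mass} holds
as in Section \ref{sec.def}, and \eqref{1.gen} holds a.e.\ on $\{c_*>0\}$. The
{\em entropy inequality} reads
\begin{equation}\label{4.ei}
  H(\cc(t))+\int_0^t\int_\Omega\mathcal D\,dxds\le H(\cc^0),\qquad
  \mathcal D:=\sum_{i,j}\sqrt{c_ic_j}B_{ij}(\cc)u_i\cdot u_j,
\end{equation}
for $0\le t<T$. By (G1), $\mathcal D\ge\mu\sum_ic_i|u_i|^2\ge\mu|J|^2$.

The weak solutions of \cite[Section 4.2]{HJT22} have these properties. Indeed,
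with $Y_i=\sqrt{c_i}u_i$ and $Z_i=\sqrt{c_i}\na h_i'(c_i)$, the velocities are
given there by $Y=-B^{BD}Z$, where $B^{BD}$ is the Bott--Duffin inverse. By the
definition of this inverse, this means that $\sum_i\sqrt{c_i}Y_i=0$ and that
\eqref{1.gen} holds. The dissipation used there is
$Z\cdot B^{BD}Z=-Z\cdot Y=Y\cdot BY=\mathcal D$.

\subsection{Proof of Theorem \ref{thm.gws}}

{\em Step 1: The force-flux relations.}
For $c_*>0$, let $R_{ij}(\cc)=B_{ij}(\cc)/\sqrt{c_ic_j}$. By (G2), $R$ is bounded
and Lipschitz continuous on $\{\cc\in S:c_*\ge m/4\}$. Let $v\in(\R^d)^n$ satisfy
$\sum_iv_i=0$. Multiplying \eqref{1.gen} by $v_i/c_i$ and summing, and applying
(G1) to $(v_i/\sqrt{c_i})_i$, we find that
\begin{equation}\label{4.R}
  v\cdot\na h'(\cc)=-v\cdot R(\cc)J,\qquad v\cdot R(\cc)v\ge\mu|v|^2
  \quad\mbox{on }\{c_*>0\},
\end{equation}
and likewise for $\bc$. We choose $v=J$ and $v=\na\cc$ for the first solution and
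$v=\bar J$ for the second one. As $h_i''$ has a positive minimum on $[m/4,1]$,
this gives
\begin{equation}\label{4.bounds}
  \mathcal D=-J\cdot\na h'(\cc)\quad\mbox{and}\quad|\na\cc|\le C|J|
  \quad\mbox{on }\{c_*\ge m/4\},\qquad|\bar J|\le C\quad\mbox{a.e.}
\end{equation}

{\em Step 2: Relative entropy inequality.}
We apply Lemma \ref{lem.chain} to the functions
$h_i(\bar c_i)+h_i'(\bar c_i)(c_i-\bar c_i)$, which are of class $C^2$ on
$[0,1]\times[m,1]$, and subtract the result from \eqref{4.ei}:
$$
  H(\cc|\bc)\Big|_0^t\le-\int_0^t\int_\Omega
  \big(\mathcal D+J\cdot\na h'(\bc)+\bar J\cdot\na\Psi\big)dxds,\qquad
  \Psi_i:=h_i''(\bar c_i)(c_i-\bar c_i).
$$
Fix a smooth function $\chi:\R^n\to[0,1]$ with $\chi(\cc)=1$ for $c_*\ge m/2$ and
$\chi(\cc)=0$ for $c_*\le m/4$, and set
$$
  \Phi=\chi(\cc)\big(h'(\cc)-h'(\bc)\big)\in L^2(0,T;H^1(\Omega))^n .
$$
Then $|\Psi-\Phi|\le C|\cc-\bc|^2$. On $\{c_*>m/2\}$, this is Taylor's formula.
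On $\{c_*\le m/2\}$, it holds because $\Psi$ and $\Phi$ are bounded and
$|\cc-\bc|\ge m/2$. By the continuity equation for $\bc$,
$$
  \bigg|\int_\Omega\bar J\cdot\na(\Psi-\Phi)dx\bigg|
  =\bigg|\int_\Omega\pa_t\bc\cdot(\Psi-\Phi)dx\bigg|
  \le C\int_\Omega|\cc-\bc|^2dx
$$
for a.e.\ time. Thus we may replace $\Psi$ by $\Phi$:
\begin{equation}\label{4.rei}
  H(\cc|\bc)\Big|_0^t\le\int_0^t\int_\Omega\big(C|\cc-\bc|^2-E\big)dxds,\qquad
  E:=\mathcal D+J\cdot\na h'(\bc)+\bar J\cdot\na\Phi .
\end{equation}

{\em Step 3: A pointwise estimate.}
We claim that
\begin{equation}\label{4.E}
  E\ge\frac{\mu}{2}|J-\bar J|^2-C|\cc-\bc|^2\quad\mbox{a.e.}
\end{equation}
On $\{c_*>m/2\}$, we have $\na\Phi=\na h'(\cc)-\na h'(\bc)$. Hence, by
\eqref{4.bounds} and by \eqref{4.R} with $v=J-\bar J$,
$$
  E=-v\cdot\big(\na h'(\cc)-\na h'(\bc)\big)
  =v\cdot R(\cc)v+v\cdot\big(R(\cc)-R(\bc)\big)\bar J
  \ge\mu|v|^2-C|v||\cc-\bc|,
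$$
and Young's inequality gives \eqref{4.E}. On $\{c_*\le m/2\}$, we use that
$|\na\Phi|\le C(1+|J|)$, which follows from \eqref{4.bounds} if $c_*\ge m/4$ and
from $\na\Phi=0$ otherwise. Therefore,
$$
  E\ge\mu|J|^2-C(1+|J|)\ge\frac{\mu}{2}|J-\bar J|^2-C,
$$
and \eqref{4.E} follows from $|\cc-\bc|\ge m/2$.

{\em Step 4: Conclusion.}
For $y\in[0,1]$, $z\in[m,1]$, and $0\le\tau\le1/2$, the point $z+\tau(y-z)$ lies
in $[m/2,1]$. Consequently,
$$
  h_i(y)-h_i(z)-h_i'(z)(y-z)=(y-z)^2\int_0^1(1-\tau)h_i''(z+\tau(y-z))d\tau
  \ge\frac38(y-z)^2\min_{[m/2,1]}h_i'',
$$
so that $\int_\Omega|\cc-\bc|^2dx\le CH(\cc|\bc)$. We insert this bound and
\eqref{4.E} into \eqref{4.rei} and apply Gronwall's lemma. \qed

\appendix

\section{The chain rule}\label{app}

\begin{lemma}\label{lem.chain}
Let $K\subset\R^2$ be a compact rectangle and $F\in C^2(K)$. Suppose that
$\rho=(\rho_1,\rho_2)\in L^2(0,T;H^1(\Omega))^2$ takes values in $K$ and that
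each $\rho_k$ satisfies \eqref{1.weak} with a flux
$j_k\in L^2(\Omega\times(0,T))^d$. Then, for $0\le t<T$,
$$
  \int_\Omega F(\rho)dx\,\Big|_0^t
  =\sum_{k=1}^2\int_0^t\int_\Omega j_k\cdot\na\big(\pa_kF(\rho)\big)dxds .
$$
\end{lemma}

\begin{proof}
By \eqref{1.weak}, $\rho_k$ belongs to
$L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, and this space is contained in
$C^0([0,T];L^2(\Omega))$ \cite[Chapter III, Lemma 1.2]{Tem77}. For $0<\tau<T-t$,
the time average $\rho^\tau(s)=\tau^{-1}\int_s^{s+\tau}\rho\,d\sigma$ takes
values in $K$, belongs to $H^1(0,t;H^1(\Omega))^2$, and satisfies
$\int_\Omega\pa_t\rho_k^\tau\phi\,dx=\int_\Omega j_k^\tau\cdot\na\phi\,dx$ for
all $\phi\in H^1(\Omega)$, where $j_k^\tau$ is the corresponding average of
$j_k$. Taking $\phi=\pa_kF(\rho^\tau(s))$, summing over $k$, and integrating in
time, we obtain the claimed formula for $(\rho^\tau,j^\tau)$. As $\tau\to0$, we
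have $\rho^\tau\to\rho$ in $C^0([0,t];L^2(\Omega))$, while
$\na\rho^\tau\to\na\rho$ and $j^\tau\to j$ in $L^2(\Omega\times(0,t))$. Since
$F''(\rho^\tau)$ is bounded and converges to $F''(\rho)$ in measure, we can pass
to the limit.
\end{proof}

\end{document}
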